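\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\p{\partial}
\def\U{\mathcal U}
\def\cC{\mathcal C}
\def\hat{\widehat}
\def\tilde{\widetilde}
\DeclareMathOperator{\grad}{grad}

\title[Local time measurements]{A short proof that local time measurements determine the spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lassas, Oksanen and Yang showed that the time separations between the points of a timelike convex hypersurface determine the $C^\infty$-jet of a Lorentzian metric. They also showed that these data determine the universal covering space, if the spacetime is real-analytic and geodesically complete modulo scalar curvature singularities. We give short proofs of both theorems. The jet is obtained from one identity for the difference of two world functions, which applies to short and long geodesics alike. Convexity is needed for only one of the two hypersurfaces being compared.
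\end{abstract}

\maketitle

\section{Introduction}

Travel times of waves are distances in a metric defined by the medium, and many inverse problems therefore ask whether a metric is determined by the distances between the points of a hypersurface. In Riemannian geometry this is the boundary rigidity problem. The usual first step is to find the Taylor series of the metric on the hypersurface. In general relativity the distance is replaced by the time separation, which is the time shown by a clock that falls freely from one event to another.

Lassas, Oksanen and Yang \cite{LOY} proved two theorems on the time separations between the points of a timelike hypersurface $\Sigma$. The local theorem says that they determine the $C^\infty$-jet of the metric at a point, provided that geodesics leaving $\Sigma$ almost tangentially near this point come back to $\overline\Sigma$. The global theorem says that they then determine the universal covering space of a real-analytic spacetime that is complete up to curvature singularities.

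In this paper we give simpler proofs of both. The difficulty in the local theorem is that the return time $t$ of a geodesic may or may not tend to zero with its initial slope $s$. In \cite{LOY} these two cases are treated by different methods, a comparison of lengths and a reconstruction from the eikonal equation. We instead subtract the eikonal equations for the signed squared distances of the two metrics. If $w$ is the difference of these functions, and the difference $f$ of the inverse metrics vanishes to order $k$ on $\Sigma=\{r=0\}$, the result is
\[
(\p_r^kf^{ij})\,\xi_i\xi_j=\frac{2s}{t}\,\p_r^{k+1}w .
\]
The normal lines are unit speed geodesics of both metrics, and this gives $\p_r^{k+1}w=O(t)$. So the right-hand side tends to zero with $s$, however $t$ behaves.

For the global theorem we check that a germ of an isometry extends to any convex neighborhood of its base point, and use monodromy. This replaces the broken geodesics and the matched covering of \cite{LOY}. Both proofs use only textbook facts on the exponential map and on covering spaces.

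\subsection{Previous literature}

For Riemannian manifolds with convex boundary, the jet was determined by Lassas, Sharafutdinov and Uhlmann \cite{LSU} using short geodesics. The idea of differentiating the eikonal equation $k$ times, and removing the highest derivative by letting the slope tend to zero, is due to Stefanov and Uhlmann \cite{SU}. They remark that their method also covers geodesics that shrink to a point, but the derivatives of the distance function are then unbounded. The two cases in \cite{LOY} are adapted from \cite{LSU} and \cite{SU}.

Zhou \cite{Z} reconstructed the jet at non-concave boundary points by combining the eikonal equation with the smoothness of the squared distance. He also used the fact that its normal derivatives on the diagonal do not depend on the metric. The works \cite{SU} and \cite{Z} are the closest to our local proof. What we add is the estimate, uniform in the return time, for the difference of two squared distances. Later Lorentzian results on the jet include those of Stefanov \cite{S}, near strictly convex lightlike directions, and of Yi and Zhang \cite{YZ}, near strictly convex directions or from scattering data by the method of \cite{SU}.

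Analytic continuation of local isometries between complete manifolds is classical, see \cite[Ch.~VI]{KN}. Chru\'sciel and Cortier \cite{CC} adapted it to spacetimes in which a polynomial curvature invariant blows up along each incomplete timelike geodesic. Section \ref{sec_global} is a short version of this argument, and we claim no new idea there.

\section{Statement of the results}

Let $(M,g)$ be a smooth Lorentzian manifold of dimension $1+n$ and signature $(-,+,\dots,+)$. Let $\U\subset M$ be simply convex, that is, a normal neighborhood of each of its points. For $x,y\in\U$ we write
\[
v(x,y)=\exp_x^{-1}y\in T_xM
\]
for the initial velocity of the unique geodesic $[0,1]\to\U$ from $x$ to $y$. Thus $v(x,\cdot)$ is a diffeomorphism of $\U$ onto a star-shaped open set. Fix a time orientation of $\U$. The time separation $d(x,y)$ equals $\sqrt{-g(v,v)}$ if $v=v(x,y)$ is timelike and future-pointing, and is zero otherwise.

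Let $\Sigma$ be a smooth timelike hypersurface whose closure is a compact subset of $\U$. Let $\hat\xi_0\in T_{\hat x_0}\Sigma$ be timelike, and let $\nu$ be a unit normal field near $\hat x_0$. Following \cite{LOY}, we call $\Sigma$ \emph{timelike convex} near $(\hat x_0,\hat\xi_0)$ in the direction $\nu$ if it has the following property.

\begin{description}
\item[H] \emph{For each $(x,\xi)$ in a neighborhood $U\subset T\Sigma$ of $(\hat x_0,\hat\xi_0)$, and for all $s>0$ small enough depending on $(x,\xi)$, the geodesic with initial velocity $\xi+s\nu(x)$ reaches $\overline\Sigma$ at some time $t>0$ without leaving $\U$.}
\end{description}

Consider a second set of such objects $\tilde M,\tilde g,\tilde\U,\tilde d,\tilde\Sigma$, a diffeomorphism $\Phi:\Sigma\to\tilde\Sigma$, and a unit normal field $\tilde\nu$ near $\Phi(\hat x_0)$. For a small coordinate neighborhood $W\subset\Sigma$ of $\hat x_0$ and small $\delta>0$, the maps
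\[
(x,r)\mapsto\exp_x(r\nu),\qquad (x,r)\mapsto\exp_{\Phi(x)}(r\tilde\nu)
\]
embed $W\times(-\delta,\delta)$ in $\U$ and $\tilde\U$. In these Fermi coordinates
\[
g=g_{ij}(x,r)\,dx^idx^j+dr^2,\qquad \tilde g=\tilde g_{ij}(x,r)\,dx^idx^j+dr^2,
\]
where repeated indices are summed from $1$ to $n$.

\begin{theorem}\label{thm_local}
Let $\Sigma$ and $\tilde\Sigma$ be smooth timelike hypersurfaces with compact closures in the simply convex sets $\U\subset M$ and $\tilde\U\subset\tilde M$. Let $\Phi:\Sigma\to\tilde\Sigma$ be a diffeomorphism such that
\[
d(x,y)=\tilde d(\Phi(x),\Phi(y)),\qquad x,y\in\Sigma .
\]
Suppose that $\Sigma$ is timelike convex near $(\hat x_0,\hat\xi_0)$ in the direction $\nu$. Then $g$ and $\tilde g$ have the same $C^\infty$-jet at $\hat x_0$ and $\Phi(\hat x_0)$. More precisely, for at least one of the two choices of $\tilde\nu$,
\begin{equation}\label{jets}
\p_x^\alpha\p_r^k g_{ij}(\hat x_0,0)=\p_x^\alpha\p_r^k\tilde g_{ij}(\hat x_0,0)\qquad\text{for all }\alpha,k,i,j.
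\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{LOY}, where $\tilde\Sigma$ is also assumed to be timelike convex. The choice of $\tilde\nu$ is discussed in Section \ref{ex_normal}.

A \emph{scalar curvature invariant} is a coordinate-independent smooth function $I(g,R,\nabla R,\dots,\nabla^kR)$ of the metric, the curvature tensor and its covariant derivatives. We use only that such an expression defines a continuous function on each spacetime, and that local isometries preserve it. A spacetime is \emph{geodesically complete modulo scalar curvature singularities} if, whenever the interval of a maximal geodesic has a finite endpoint, some such invariant is unbounded along the geodesic as the parameter tends to that endpoint. The next result contains \cite[Theorem 2]{LOY}.

\begin{theorem}\label{thm_global}
In addition to the assumptions of Theorem \ref{thm_local}, let $(M,g)$ and $(\tilde M,\tilde g)$ be connected, real-analytic and geodesically complete modulo scalar curvature singularities. Then their universal Lorentzian covering spaces are isometric.
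\end{theorem}

The hypersurfaces and the map $\Phi$ are not assumed to be analytic.

\section{Examples}

The two examples below explain the form of Theorem \ref{thm_local}. They are not used in the proofs.

\subsection{A totally geodesic hypersurface}
Hypothesis \textbf{H} cannot be omitted for both hypersurfaces. Let $\eta$ be the Minkowski metric on $\R^n$, and put $g=\eta+dr^2$ and $\tilde g=(1+r^2)\eta+dr^2$. Straight lines in $\{r=0\}$ are geodesics of both metrics, so the time separations agree on a small ball in this hyperplane. But $g$ is flat, while the curvature of $\tilde g$ is nonzero at $r=0$.

\subsection{The choice of the normal}\label{ex_normal}
In the Minkowski space $\U=\R^{1+2}$ let
\[
\Sigma=\{(\tau,z,z^3):|\tau|<11,\ |z|<3\},
\]
and let $\hat x_0=(0,1,1)$ and $\hat\xi_0=(10,-3,-9)$. This vector is timelike and tangent to $\Sigma$, and the line $\hat x_0+t\hat\xi_0$ crosses $\Sigma$ transversally at $t=1$. All nearby lines also cross $\Sigma$, so \textbf{H} holds for both unit normals. The second fundamental form at $\hat x_0$ is nonzero, so $\p_rg_{ij}(\hat x_0,0)$ is a nonzero matrix that changes sign with the normal. Hence \eqref{jets} fails for $\tilde\Sigma=\Sigma$, $\Phi=\mathrm{id}$ and $\tilde\nu=-\nu$.

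Thus a reversal of $\tilde\nu$ must be allowed, even under the assumptions of \cite{LOY}. The remark at the end of Section \ref{sec_local} shows that it is not needed when the geodesics return to $\tilde\Sigma$ only if they leave on the side of $\tilde\nu$.

\section{Proof of the $C^\infty$-jet determination}\label{sec_local}

We work with Synge's world function
\[
\sigma(x,y)=\tfrac12\,g\big(v(x,y),v(x,y)\big).
\]
It is symmetric and smooth on all of $\U\times\U$, including the diagonal, and the Gauss lemma gives
\begin{equation}\label{gauss}
\grad_x\sigma(x,y)=-v(x,y),
\end{equation}
see \cite[Ch.~5]{O}. Hence, in the Fermi coordinates, $u=\sigma(\cdot,y)$ solves the eikonal equation
\begin{equation}\label{eikonal}
(\p_ru)^2+g^{ij}\,\p_iu\,\p_ju=2u .
\end{equation}
The same holds for $\tilde v$ and $\tilde\sigma$ on $\tilde\U$.

From now on we identify $\Sigma$ with $\tilde\Sigma$ by $\Phi$. Since $\Phi$ need not extend to the closures, we let $K\subset\U\times\tilde\U$ be the closure of its graph. The set $K$ is compact, and so its first projection is $\overline\Sigma$.

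\begin{lemma}\label{lem_data}
The metrics $g$ and $\tilde g$ agree on $T\Sigma$. Moreover, if $x\in\Sigma$, $(y,\tilde y)\in K$ and $v(x,y)$ is timelike, then
\begin{enumerate}[(i)]
\item $\sigma(\cdot,y)=\tilde\sigma(\cdot,\tilde y)$ on a neighborhood of $x$ in $\Sigma$;
\item $v(x,y)$ and $\tilde v(x,\tilde y)$ have the same tangential component, and the same normal component up to sign.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2\min(\sigma(x,y),0)=-d(x,y)^2-d(y,x)^2$. The assumption on $d$ and continuity therefore give
\[
\min(\sigma(x,y),0)=\min(\tilde\sigma(x,\tilde y),0),\qquad x\in\Sigma,\ (y,\tilde y)\in K,
\]
and (i) follows. If $c$ is a curve in $\Sigma$ with $\dot c(0)=\xi$, then $\sigma(c(0),c(t))=\frac12t^2g(\xi,\xi)+O(t^3)$, and likewise for $\tilde\sigma$. So the quadratic forms $g$ and $\tilde g$ agree on the open cone of $g$-timelike vectors in each $T_x\Sigma$, and hence on all of $T_x\Sigma$. By (i) and \eqref{gauss}, the two vectors in (ii) now have the same tangential component and the same scalar square. This proves (ii).
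\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
\emph{Step 1: The choice of $\tilde\nu$.} We may assume that the set $U$ in \textbf{H} is open and consists of timelike vectors tangent to $W$. Let $S_\pm$ be the set of those $(x,\xi)\in U$ for which there are arbitrarily small $s>0$ such that
\begin{equation}\label{return}
v(x,y)=t(\xi+s\nu),\qquad \tilde v(x,\tilde y)=t(\xi\pm s\tilde\nu)
\end{equation}
for some $t>0$ and $(y,\tilde y)\in K$. By \textbf{H} and Lemma \ref{lem_data}, $U=S_+\cup S_-$. Either $S_+$ is dense in a neighborhood of $(\hat x_0,\hat\xi_0)$, or this point lies in the closure of the open set $U\setminus\overline{S_+}\subset S_-$. In the latter case we reverse $\tilde\nu$, which interchanges $S_+$ and $S_-$. Thus there is an open set $V\subset U$ such that $S_+\cap V$ is dense in $V$ and $(\hat x_0,\hat\xi_0)\in\overline V$.

Let $\Omega\subset W$ be the projection of $V$, and let $f^{ij}=g^{ij}-\tilde g^{ij}$. We will show that
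\begin{equation}\label{claim}
\p_r^kf^{ij}(x,0)=0,\qquad x\in\Omega,\quad k=0,1,2,\dots
\end{equation}
As $\Omega$ is open and $\hat x_0\in\overline\Omega$, all derivatives of $f^{ij}$ then vanish at $(\hat x_0,0)$, and \eqref{jets} follows by inverting the matrices. The case $k=0$ is in Lemma \ref{lem_data}. Let $k\ge1$, and assume \eqref{claim} for all lower orders.

\smallskip
\emph{Step 2: An identity.} Fix $(x,\xi)\in S_+\cap V$, and write $\xi_i=g_{ij}(x,0)\xi^j$. Take $s,t,y,\tilde y$ as in \eqref{return}, with the plus sign and with $s\le1$ so small that $\xi+s\nu$ is timelike. In the Fermi coordinates, put
\[
u=\sigma(\cdot,y),\qquad \tilde u=\tilde\sigma(\cdot,\tilde y),\qquad w=u-\tilde u .
\]
Subtracting the equations \eqref{eikonal} for $u$ and $\tilde u$ gives
\begin{equation}\label{transport}
a\,\p_rw+b^j\p_jw-2w=-f^{ij}\,\p_iu\,\p_ju,
\end{equation}
where $a=\p_r(u+\tilde u)$ and $b^j=\tilde g^{ij}\p_i(u+\tilde u)$. By \eqref{gauss} and \eqref{return}, we have $a=-2ts$ and $\p_iu=-t\xi_i$ at $(x,0)$. By Lemma \ref{lem_data}(i), there is a neighborhood $N$ of $(x,0)$ in $\Omega\times\{0\}$ on which $w=0$ and $a\ne0$.

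Suppose that $0\le m\le k$ and that $w,\p_rw,\dots,\p_r^mw$ vanish on $N$. Then so do their tangential derivatives, and applying $\p_r^m$ to \eqref{transport} leaves
\[
a\,\p_r^{m+1}w=-(\p_r^mf^{ij})\,\p_iu\,\p_ju\qquad\text{on }N.
\]
For $m<k$ this says that $\p_r^{m+1}w$ also vanishes on $N$. Starting from $m=0$ we thus reach $m=k$, and evaluation at $(x,0)$ yields
\begin{equation}\label{identity}
\p_r^kf^{ij}(x,0)\,\xi_i\xi_j=\frac{2s}{t}\,\p_r^{k+1}w(x,0).
\end{equation}

\smallskip
\emph{Step 3: The limit $s\to0$.} We have $\p_r^{k+1}w(x,0)=Q(y,\tilde y)$, where
\[
Q(z,\tilde z)=\p_r^{k+1}\Big[\sigma\big(\exp_x(r\nu),z\big)-\tilde\sigma\big(\exp_{\Phi(x)}(r\tilde\nu),\tilde z\big)\Big]\Big|_{r=0}
\]
is a smooth function on $\U\times\tilde\U$ that does not depend on $s$ or $t$. It vanishes at $(z,\tilde z)=(x,\Phi(x))$, since there both terms in the brackets equal $r^2/2$. The vectors $v(x,z)$ and $\tilde v(x,\tilde z)$ form coordinates on $\U\times\tilde\U$ centered at this point. Hence, for any fixed Euclidean norms,
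\[
|Q(z,\tilde z)|\le C\big(\|v(x,z)\|+\|\tilde v(x,\tilde z)\|\big),\qquad (z,\tilde z)\in K,
\]
by the mean value theorem near the center and by compactness away from it. Now \eqref{return} gives $|Q(y,\tilde y)|\le C't$, with $C'$ independent of $s,t,y,\tilde y$. So \eqref{identity} implies
\[
\big|\p_r^kf^{ij}(x,0)\,\xi_i\xi_j\big|\le 2C's .
\]
Since $s$ can be arbitrarily small, the left-hand side vanishes for $(x,\xi)\in S_+\cap V$, and by continuity for all $(x,\xi)\in V$. For each $x\in\Omega$ the quadratic form $\p_r^kf^{ij}(x,0)$ thus vanishes on a nonempty open set, and so it is zero. This proves \eqref{claim}.
\end{proof}

\noindent\textbf{Remark.} Let $\tilde\nu$ be given in advance. Suppose that for each $(x,\xi)$ near $(\hat x_0,\hat\xi_0)$ and all small $s>0$, the geodesic with initial velocity $\xi-s\tilde\nu$ does not return to the closure of $\tilde\Sigma$ within $\tilde\U$. Then $S_-$ is empty near $(\hat x_0,\hat\xi_0)$, and \eqref{jets} holds for the given $\tilde\nu$.

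\section{Global determination of the manifold}\label{sec_global}

In this section $(M,g)$ and $(\tilde M,\tilde g)$ are connected, real-analytic, of the same dimension, and geodesically complete modulo scalar curvature singularities. Their exponential maps are real-analytic on their domains, because the geodesic equations are analytic. By a local isometry we mean a smooth map $F$ with $F^*\tilde g=g$.

\begin{lemma}\label{lem_extend}
Let $\cC\subset M$ be simply convex, let $p\in\cC$ and $q\in\tilde M$, and let $L:T_pM\to T_q\tilde M$ be linear. Suppose that the tensors $\exp_p^*g$ and $(\exp_q\circ L)^*\tilde g$ have the same Taylor series at $0\in T_pM$. Then
\[
F=\exp_q\circ L\circ\exp_p^{-1}
\]
is defined on all of $\cC$ and is a local isometry.
\end{lemma}

\begin{proof}
Let $B\subset T_pM$ be the star-shaped open set that $\exp_p$ maps diffeomorphically onto $\cC$. The set $D$ of those $v\in B$ for which $\exp_q(Lv)$ is defined is also open and star-shaped. The two tensors are analytic on $D$, so they agree there. Thus $F$ is a local isometry on $\exp_p(D)$.

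Suppose that $v\in B\setminus D$. Then the geodesic $t\mapsto\exp_q(tLv)$, $t\ge0$, has a maximal interval $[0,b)$ with $b\le1$. On this interval it is the image under $F$ of $t\mapsto\exp_p(tv)$. Every scalar curvature invariant is bounded on the compact segment $\exp_p([0,1]v)$, and therefore also along the image geodesic. This contradicts the assumption on $\tilde M$. Hence $D=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_global}]
Let $p=\hat x_0$ and $q=\Phi(\hat x_0)$. In any smooth chart, repeated differentiation of the geodesic equation expresses $\p_t^m\exp_p(tv)|_{t=0}$ in terms of $v$ and the jet of $g$ at $p$. So this jet determines the Taylor series of $\exp_p$, and hence of $\exp_p^*g$, at the origin. By Theorem \ref{thm_local}, Lemma \ref{lem_extend} therefore applies to the map $L$ that matches the coordinate bases of the two Fermi charts. We obtain an isometry $\phi$ between small neighborhoods of $p$ and $q$. The assumptions of this section pass to the universal covering spaces, and $\phi$ lifts to them after shrinking its domain. We may thus assume that $M$ and $\tilde M$ are simply connected.

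Let $\psi$ be a local isometry into $\tilde M$ defined near a point $z$ of a simply convex set $\cC\subset M$. Since $\psi$ maps geodesics to geodesics,
\[
\psi\circ\exp_z=\exp_{\psi(z)}\circ\, d\psi_z
\]
near the origin. Hence $\psi$ is analytic, and Lemma \ref{lem_extend} applies to $d\psi_z$. It follows that the germ of $\psi$ at $z$ extends to a local isometry $\cC\to\tilde M$, which is unique by analyticity.

Let $X$ be the space of all germs of local isometries from $M$ to $\tilde M$, with the usual sheaf topology. We have just shown that the part of $X$ over $\cC$ is a disjoint union of open copies of $\cC$, one for each local isometry $\cC\to\tilde M$. The simply convex sets cover $M$, so $X\to M$ is a covering map. As $M$ is simply connected, this covering has a section through the germ of $\phi$ at $p$. That is, this germ extends to a local isometry $F:M\to\tilde M$.

In the same way, the germ of $\phi^{-1}$ at $q$ extends to a local isometry $G:\tilde M\to M$. The analytic maps $G\circ F$ and $F\circ G$ equal the identity near $p$ and $q$, respectively, and hence everywhere. So $F$ is an isometry of $M$ onto $\tilde M$.
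\end{proof}

\end{document}
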